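\documentclass[notitlepage,11pt]{scrartcl}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\whp}{\textbf{whp}}

\title{Isoperimetry and the $k$-core Phase Transition on High-dimensional Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $k\ge3$, a subgraph of minimum degree $k$ and linear order appears suddenly in $G(n,c/n)$ when $c$ passes the Pittel--Spencer--Wormald constant $c_k$. We determine how far this phase transition extends to percolation with $p=c/d$ on $d$-regular graphs of large degree.

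We show that in the hypercube, and in every high-dimensional product of bounded connected regular graphs, the threshold for a $k$-connected subgraph of linear order is $c_k/d$. Above the threshold, the largest such subgraph covers the same proportion of the vertices as the $k$-core of $G(n,c/n)$. For the $k$-core itself, the same holds in every regular $n$-vertex graph whose sets of order $O(\ln n)$ have almost full edge-boundary.

Without an isoperimetric assumption there is a second constant $c_k^*>c_k$. For $c<c_k$ and for $c>c_k^*$, every regular graph of growing degree has the same $k$-core density as $G(n,c/n)$. For every $c$ in between this fails, even on spread-out two-dimensional tori. These tori also show that the scale $\ln n$ in our criterion is best possible.
\end{abstract}

\section{Introduction}
\subsection{Background and motivation}
This paper asks when a highly connected subgraph of linear order first appears in a percolated high-dimensional graph, and which property of the host graph decides the answer.

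Given a graph $G$, the random subgraph $G_p$ keeps each edge independently with probability $p$. For $S\subseteq V(G)$, let $\partial(S)$ be the set of edges leaving $S$, and let $e(S)$ be the number of edges inside $S$. The \emph{Cartesian product} $\square_{j=1}^tG^{(j)}$ has vertex set $\prod_jV(G^{(j)})$, two vertices being adjacent if they differ in just one coordinate $j$ and are adjacent there in $G^{(j)}$. The hypercube $Q^d$ is the product of $d$ single edges.

Ajtai, Koml\'os and Szemer\'edi \cite{AKS} and Bollob\'as, Kohayakawa and \L uczak \cite{BKL} showed that a giant component emerges in $Q^d_{c/d}$ at $c=1$, with the same density as in $G(n,c/n)$. This was extended to products of bounded regular graphs \cite{DEKK22}, and then to regular graphs satisfying suitable isoperimetric inequalities \cite{DK}. Diskin, Erde, Kang and Krivelevich \cite{DEKK24} proved isoperimetric inequalities for product graphs, used them to study the giant component, and asked which further parameters behave as in $G(n,p)$. For the hypercube, their questions on the diameter and the mixing time \cite{ADLZ} and on long cycles \cite{ADEKKL,A} have since been answered.

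All of these results concern the giant component. The binomial random graph also has a sequence of later phase transitions, one for each $k\ge3$, which are discontinuous. The \emph{$k$-core} of a graph is its largest subgraph of minimum degree at least $k$. Fix $k\ge3$ and let
\[
f(x):=\PP(\Po(x)\ge k-1),\qquad c_k:=\min_{x>0}\frac{x}{f(x)}.
\]
For $c>c_k$, let $\mu=\mu(c)$ be the largest solution of $\mu=cf(\mu)$, and let $\beta(c):=\PP(\Po(\mu)\ge k)$.

\begin{thm}[Pittel, Spencer and Wormald \cite{PSW}, \L uczak \cite{L}]\label{th:psw}
If $c<c_k$, then \whp\footnote{With high probability, that is, with probability tending to one as $n\to\infty$.} the $k$-core of $G(n,c/n)$ is empty. If $c>c_k$, then \whp\ it has $(\beta(c)+o(1))n$ vertices and is $k$-connected.
\end{thm}

For example, at $c_3\approx3.35$ the $3$-core jumps to about $27\%$ of the vertices. The order of the core is also known for random graphs with given degrees \cite{JL}, for inhomogeneous random graphs \cite{R}, and for percolated dense graphs \cite{BCZ}. We are not aware of any previous determination of the threshold for the hypercube, for any $k\ge3$.

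The difficulty is that the core is found by repeatedly deleting vertices of degree less than $k$. A branching process describes any bounded number of rounds of deletion, but this only bounds the core from above. Later on, an avalanche starting in one atypical region might destroy everything, and a graph whose order is exponential in its degree has many atypical regions. The danger is real: for $p=1/2$, Bukh, Krivelevich and Narayanan \cite{BKN} built regular graphs whose cores collapse in this way.

\subsection{Main results}
Throughout, $k\ge3$ and $c>0$ are constants. Our first result extends Theorem~\ref{th:psw} to high-dimensional product graphs.

\begin{theorem}\label{th:product}
Let $C>1$ be an integer, and let $G=\square_{j=1}^tG^{(j)}$, where each $G^{(j)}$ is a connected regular graph with $1<|V(G^{(j)})|\le C$. Let $n$ be the order of $G$, let $d$ be its degree, and let $p=c/d$.
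\begin{enumerate}[(a)]
\item If $c<c_k$, then \whp\ the $k$-core of $G_p$ has $o(n)$ vertices.
\item If $c>c_k$, then \whp\ the $k$-core of $G_p$ has $(\beta(c)+o(1))n$ vertices, and contains a $k$-connected subgraph with $(\beta(c)-o(1))n$ vertices.
\end{enumerate}
\end{theorem}

Thus $c_k/d$ is the sharp threshold for a giant $k$-connected subgraph. The error terms cannot be removed. For every $c>0$, \whp\ $Q^d_{c/d}$ has components isomorphic to $Q^k$, since there are exponentially many independent chances, each of probability $d^{-O(1)}$. So the core is not empty in (a), and not connected in (b).

The order of the core depends only on the isoperimetry of small sets. Call a $d$-regular graph a \emph{$(\delta,m)$-expander} if $|\partial(S)|\ge(1-\delta)d|S|$, or equivalently $2e(S)\le\delta d|S|$, whenever $|S|\le m$. Every $d$-regular graph is a $(\delta,\delta d)$-expander.

\begin{theorem}\label{th:criterion}
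For every $c>c_k$ and $\epsilon>0$ there exist $\delta,M,d_0>0$ such that the following holds. If $G$ is a $d$-regular $(\delta,M\ln n)$-expander on $n$ vertices with $d\ge d_0$, then \whp\ the $k$-core of $G_{c/d}$ has between $(\beta(c)-\epsilon)n$ and $(\beta(c)+\epsilon)n$ vertices.
\end{theorem}

In particular, this applies to \emph{every} regular graph of degree $\omega(\ln n)$. To describe what happens when no assumption is made, let
\[
I(x):=\int_0^xf(y)\,dy,\qquad c_k^*:=\min_{x>0}\frac{x^2}{2I(x)}.
\]
This is the threshold for $G(n,c/n)$ to have a subgraph of average degree more than $2(k-1)$; see \cite{CSW,FR}. We have $c_k^*>c_k$, and for example $c_3^*\approx3.59$.

\begin{theorem}\label{th:all}
Let $G$ be any $d$-regular graph on $n$ vertices, where $d\to\infty$.
\begin{enumerate}[(a)]
\item If $c<c_k$, then \whp\ the $k$-core of $G_{c/d}$ has $o(n)$ vertices.
\item If $c>c_k^*$, then \whp\ the $k$-core of $G_{c/d}$ has $(\beta(c)+o(1))n$ vertices.
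\end{enumerate}
\end{theorem}

The gap between the two constants cannot be narrowed. The \emph{spread-out torus} $T_{N,R}$ has vertex set $(\mathbb Z/N\mathbb Z)^2$, two distinct vertices being adjacent if their Euclidean distance is at most $R$. It has order $n=N^2$ and degree $d=\Theta(R^2)$.

\begin{theorem}\label{th:torus}
For every $c<c_k^*$ there exists $C_0$ such that if $R\to\infty$ and $n\ge e^{C_0d}$, then \whp\ the $k$-core of $(T_{N,R})_{c/d}$ has $o(n)$ vertices.
\end{theorem}

Hence the $k$-core threshold of $T_{N,R}$ is $c_k/d$ when $\ln n=o(d)$, and is $c_k^*/d$ when $\ln n=\omega(d)$, although the local geometry is the same. Ordinary percolation on spread-out lattices, by contrast, has the mean-field threshold \cite{P}. Moreover, when $\ln n=\Theta(d)$ the torus is a $(\delta,\Omega(\delta\ln n))$-expander for every $\delta>0$. So for $c_k<c<c_k^*$, Theorem~\ref{th:criterion} becomes false if $M\ln n$ is replaced by a small constant multiple of $\ln n$.

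The paper is organised as follows. Section~\ref{s:outline} sketches the proofs, and Section~\ref{s:prelim} collects the tools. We prove Theorem~\ref{th:criterion} in Section~\ref{s:stable}, Theorem~\ref{th:product} in Section~\ref{s:product}, and Theorems~\ref{th:all} and~\ref{th:torus} in Section~\ref{s:general}. Section~\ref{s:discussion} contains open questions.

\section{Outline of the proofs}\label{s:outline}
For Theorem~\ref{th:criterion} we run $r$ rounds of deletion, where $r$ is a large constant, and show that few vertices are deleted afterwards. We describe the first rounds by messages along edges, as in \cite{R,CCKS}. Each late deletion is explained by a forest of earlier ones. Following an idea of Aizenman and Lebowitz \cite{AL}, a huge avalanche contains such a forest on $\Theta(\ln n)$ vertices. At this scale, isoperimetry lets us replace almost all of the surroundings of the forest by independent branching processes (Lemma~\ref{l:explore}). The expected number of forests is then exponentially small, all the way down to $c_k$.

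The argument survives if we also delete small sets with fewer than $k$ neighbours. It shows that, on any given small set, what remains is close to independent site percolation (Proposition~\ref{p:local}). In a product graph, we combine this with the isoperimetric inequalities of \cite{DEKK24} to show that every remaining separation is crossed by many edges of $G$. Sprinkling then gives Theorem~\ref{th:product}.

For Theorem~\ref{th:torus} we show that a hole in the core spreads. That a moving front can raise a threshold from $c_k$ to $c_k^*$ is known in coding theory as threshold saturation \cite{KRU,YJNP}; see Walzer \cite{W} for hypergraph cores. The integral identity in Lemma~\ref{l:front} comes from that literature. There the front is started by a built-in boundary. Our host is transitive, so the front must arise spontaneously and travel an exponentially long way past obstacles. We control it by proving a mean-field inequality for the \emph{final} core, using a monotone version of the pinning method \cite{M}, and then renormalising.

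Finally, Theorem~\ref{th:all}(b) follows from an area argument in the spirit of \cite{MMU}, whose constant of integration is supplied by Theorem~\ref{th:torus}.

\section{Preliminary lemmas}\label{s:prelim}
We write $p=c/d$ and $H=G_p$, and identify subgraphs such as the core with their vertex sets. Besides the usual Chernoff bounds, we use that a binomial variable with mean at most $\lambda$ is at least $x>\lambda$ with probability at most $(e\lambda/x)^x$. We also use that a $d$-regular graph has at most $(ed)^{m-1}$ subtrees on $m$ vertices containing a given vertex \cite{BFM}. We quote two further results.

\begin{thm}[Theorems 1 and 2 of \cite{DEKK24}]\label{th:iso}
Let $G$ be as in Theorem~\ref{th:product}. For every nonempty $S\subseteq V(G)$,
\[
|\partial(S)|\ge|S|\big(d-(C-1)\log_2|S|\big)\qquad\text{and}\qquad|\partial(S)|\ge\frac{|S|}{C-1}\log_C\frac{n}{|S|}.
\]
In particular, $|\partial(S)|\ge\min\{|S|,n-|S|\}/C^2$.
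\end{thm}

\begin{thm}[Bordenave, Lelarge and Salez \cite{BLS}]\label{th:matching}
If a sequence of finite graphs converges in the local weak sense, then the matching number divided by the number of vertices converges, to a value determined by the local limit.
\end{thm}

Let $q_0:=1$ and $q_{j+1}:=f(cq_j)$. If $c<c_k$, then $q_j\to0$.

\begin{lemma}\label{l:fixed}
Let $c>c_k$. Then $q_j\downarrow\mu/c$, we have $cf'(\mu)<1$, and $\mu$ is a smooth function of $c$. The function $\varphi(c):=I(\mu)-\mu^2/(2c)$ satisfies
\[
\varphi(c)=\frac{\mu^2}{2c}-(k-1)\beta(c)\qquad\text{and}\qquad\varphi'(c)=\frac{\mu^2}{2c^2}.
\]
Furthermore, $1<c_k<c_k^*$ and $\varphi(c_k^*)=0$.
\end{lemma}
\begin{proof}
The derivative $f'(x)=\PP(\Po(x)=k-2)$ increases from $0$ and then decreases to $0$. Since $cf(x)-x$ takes a positive value, it decreases, then increases, and then decreases. So it has exactly two positive zeros, and its derivative at the larger one, $\mu$, is negative. This gives the first three claims. The formulas for $\varphi$ and $\varphi'$ follow from $I(x)=xf(x)-(k-1)\PP(\Po(x)\ge k)$ and $f(\mu)=\mu/c$.

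As $f(x)<x$, we have $c_k>1$. As $f(x)\le x/c_k$, strictly for small $x>0$, we have $c_k^*>c_k$. For $c=c_k^*$, the function $I(x)-x^2/(2c)$ attains its maximum value $0$ at some $x>0$, and its only positive local maximum is $\mu$.
\end{proof}

Let $S_0:=V(G)$, and let $S_{j+1}$ be the set of vertices of $S_j$ with at least $k$ $H$-neighbours in $S_j$. For an edge $wv$ of $H$, we call the ordered pair $(w,v)$ \emph{$0$-alive}. We call it \emph{$(j+1)$-alive} if $(u,w)$ is $j$-alive for at least $k-1$ $H$-neighbours $u\ne v$ of $w$. In a rooted tree, a vertex is $j$-alive if the pair it forms with its parent is.

\begin{lemma}\label{l:messages}
Let $wv\in E(H)$.
\begin{enumerate}[(a)]
\item If $w\in S_j$, then $(w,v)$ is $j$-alive.
\item If $(w,v)$ is $j$-alive and $v\in S_j$, then $w\in S_j$.
\item $v,w\in S_j$ if and only if both $(v,w)$ and $(w,v)$ are $j$-alive.
\end{enumerate}
Moreover, $v\in S_{j+1}$ if and only if $(u,v)$ is $j$-alive for at least $k$ $H$-neighbours $u$ of $v$.
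\end{lemma}
\begin{proof}
Use induction on $j$, noting that a $(j+1)$-alive pair is $j$-alive. Part (a) is immediate. For (b), induction gives $w\in S_{j-1}$, and then shows that $k-1$ neighbours of $w$ other than $v$ lie in $S_{j-1}$. Since $v\in S_{j-1}$ too, $w\in S_j$. The other two statements follow from (a) and (b) by the same induction.
\end{proof}

The next lemma is the only place where the expansion of small sets is used.

\begin{lemma}\label{l:explore}
Given $c,\epsilon,A>0$ and $r\ge1$, there exist $\delta,M>0$ such that the following holds. Let $G$ be a $d$-regular $(\delta,Mm)$-expander, and let $F$ be a forest in $G$ whose vertex set $Y$ has size $m$. Conditionally on $F\subseteq H$, we can couple $H$ with independent Galton--Watson trees $(T_y)_{y\in Y}$, with offspring law $\mathrm{Bin}(d,p)$ and cut off at depth $r+1$, so that with probability at least $1-e^{-Am}$:
\begin{enumerate}[(a)]
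\item all but at most $\epsilon m$ vertices $y\in Y$ are \emph{clean}, meaning that $T_y$ is a subtree of $H-E(F)$ rooted at $y$, which avoids $Y\setminus\{y\}$ and contains every edge of $H-E(F)$ meeting its vertices of depth at most $r$;
\item the edges of $H$ meeting $Y$ form a graph whose cycle space has dimension at most $\epsilon m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Declare $Y$ discovered, and run a breadth-first search to depth $r+1$ from each $y\in Y$ in turn. When processing a vertex $u$, consider each of its $d$ neighbours $w$ in $G$. If $w$ is undiscovered, query the edge $uw$, and discover $w$ as a child of $u$ if $uw\in E(H)$. Otherwise toss an independent coin with success probability $p$, and on success give $u$ an artificial child with an independent Galton--Watson subtree. No edge is queried twice, so this produces independent trees $T_y$ with the required law.

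Let $W$ be the set of discovered vertices. A \emph{flaw} is a successful coin, or an unqueried edge of $H[W]$ not in $F$. If no flaw meets the vertices of the search from $y$, then $y$ is clean, and each flaw meets at most two searches. Also, $H[W]$ contains all edges of $H$ meeting $Y$, and it becomes a forest when the flaws are removed. So it suffices that there are at most $\epsilon m/2$ flaws.

By induction on the depth, $\EE e^{|T_y|}$ is bounded in terms of $c$ and $r$. Hence, for $M$ large, $|W|\le Mm$ with probability at least $1-e^{-(A+1)m}$. Condition on the answers to the queries, and suppose that $|W|\le Mm$. There are at most $3e_G(W)\le2\delta dMm$ coins and unqueried edges in $W$, and each is a flaw independently with probability at most $p$. So there are more than $\epsilon m/2$ flaws with probability at most $(4e\delta cM/\epsilon)^{\epsilon m/2}$, which is at most $e^{-(A+1)m}$ for $\delta$ small.
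\end{proof}

If $y$ is clean, $w$ is a child of $y$ and $j\le r$, then $(w,y)$ is $j$-alive in $H$ exactly when $w$ is $j$-alive in $T_y$. As $d\to\infty$, the probability that a child of the root is $j$-alive tends to $q_j$. Applying Lemma~\ref{l:explore} with $m\le2$ and $A$ arbitrarily large, together with Lemma~\ref{l:messages}, gives the following.

\begin{corollary}\label{c:local}
If $G$ is $d$-regular and $d\to\infty$, then $H$ converges locally in probability to the Galton--Watson tree with offspring law $\Po(c)$. For fixed $r\ge1$, we have $|S_r|/n\to\PP(\Po(cq_{r-1})\ge k)$ in probability, and $\EE e_H(S_r)/n\to cq_r^2/2$.
\end{corollary}

The $k$-core lies in every $S_r$, so this proves Theorems~\ref{th:all}(a) and~\ref{th:product}(a).

\section{Stability of the core}\label{s:stable}
Call a set $K\subseteq V(G)$ \emph{$s$-robust} if every nonempty $X\subseteq K$ with $|X|\le s$ has at least $k$ $H$-neighbours in $K\setminus X$. A union of $s$-robust sets is $s$-robust, so there is a largest one, which we denote by $\cK_s(H)$. The $k$-core is $\cK(H):=\cK_1(H)$, and $\cK_s(H)\subseteq\cK(H)\subseteq S_r$ for all $r$ and $s$.

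\begin{lemma}\label{l:late}
Let $c>c_k$ and $0<\epsilon<1$. For every sufficiently large $r$ there exist $\delta,\gamma,M,d_0>0$ such that the following holds. If $s\ge2$, $G$ is a $d$-regular $(\delta,Ms)$-expander with $d\ge d_0$, and $Y\subseteq V(G)$ has size $\ell$ with $1\le\ell\le s$, then
\[
\PP\big(|Y\cap(S_r\setminus\cK_s(H))|\ge\epsilon\ell\big)\le2e^{-\gamma\ell}+2ne^{-\gamma s}.
\]
\end{lemma}
\begin{proof}
\emph{Witnesses.} Start from $U:=S_r$. As long as possible, remove a smallest nonempty set $X$ with $|X|\le s$ which has fewer than $k$ remaining $H$-neighbours outside $X$. No vertex of $\cK_s(H)$ is ever removed, so the process ends at $\cK_s(H)$. By minimality, each $H[X]$ is connected. Moreover, if $|X|\ge2$, then at that moment all remaining vertices have at least $k$ remaining neighbours. Call a vertex \emph{ordinary} if it is removed on its own.

The \emph{predecessors} of a removed vertex $v$ are its $H$-neighbours in $U$ which are removed before $v$ or together with $v$. Let $D(v)$ be the smallest set containing $v$ and closed under taking predecessors. A \emph{witness} is a rooted forest $F\subseteq H$ such that:
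\begin{itemize}
\item $V(F)$ is a union of removed sets, and each child is a predecessor of its parent;
\item every ordinary vertex of $F$, except possibly a root with a child, has all its predecessors in $V(F)$.
\end{itemize}

Suppose that $|D(v)|\ge s$ for some $v$, and let $X$ be the first removed set containing such a vertex. Starting from $X$, add one at a time the sets $D(u)$ of the predecessors $u\notin X$ of vertices of $X$, until the size is at least $s$. Each added set has fewer than $s$ vertices. The resulting set can be reached from one vertex of $X$ by passing to predecessors, so
\begin{equation}\label{e:A}
\text{there is a witness which is a tree with $m$ vertices, where $s\le m\le2s$.}
\end{equation}
Suppose instead that all the sets $D(v)$ have size less than $s$, and that at least $\epsilon\ell$ vertices of $Y$ are removed. Take the union of their sets $D(y)$, one at a time, until the size is at least $\epsilon\ell$. This shows that
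\begin{equation}\label{e:B}
\text{there is a witness with all roots in $Y$ and with $m$ vertices, where $\epsilon\ell\le m\le2s$.}
\end{equation}

\emph{The surroundings of a witness.} Call a tree $T_y$ \emph{rare} if its root has a child which is $(r-1)$-alive but not $r$-alive. Call it \emph{tight} if its root has exactly $k-2$ children which are $r$-alive. Let $\rho$ and $\pi$ be the probabilities of these two events. By Lemma~\ref{l:fixed}, as $d\to\infty$ and then $r\to\infty$, we have $\rho\to0$ and $c\pi\to cf'(\mu)<1$.

Fix a rooted forest $F$ in $G$ with $m\le2s$ vertices, and apply Lemma~\ref{l:explore} with parameters $\epsilon_0$ and $A$ to be chosen below. We impose the following \emph{requirements}. If $v$ has no child in $F$, then $T_v$ must be rare. If $v$ is not a root and has exactly one child in $F$, then $T_v$ must be rare or tight. We claim that if $F$ is a witness and the conclusions of Lemma~\ref{l:explore} hold, then at most $5\epsilon_0m$ requirements fail.

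Let $v$ be a clean ordinary vertex which has a requirement. Its predecessors lie in $V(F)$, so by cleanness they are exactly its children in $F$. Hence its number of $H$-neighbours in $U$ is at most $k-1$ plus its number of children. If it has at most $k-1$ neighbours in $U$, then, as $v\in S_r$, it has a neighbour in $S_{r-1}\setminus S_r$. This neighbour is not in $F$, so $T_v$ is rare by Lemma~\ref{l:messages}. Otherwise $v$ has one child, one parent, and exactly $k-2$ further neighbours in $U$, so $T_v$ is tight by Lemma~\ref{l:messages}.

It remains to count the vertices which are not ordinary. Let $X\subseteq V(F)$ be a removed set with $|X|\ge2$, and let $j\le k-1$ be its number of remaining outside neighbours at the time of its removal. The edges from $X$ to vertices remaining at that time, including those in $X$, number at least $(k|X|+j)/2$, and they span $|X|+j$ vertices. Their cycle space therefore has dimension at least
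\[
\frac{(k-2)|X|}{2}-\frac{k-3}{2}\ge\frac{|X|}{4}.
\]
These edge sets are disjoint for different $X$. By Lemma~\ref{l:explore}(b), at most $4\epsilon_0m$ vertices of $F$ are not ordinary, which proves the claim.

\emph{Counting witnesses.} Fix $\lambda$ with $cf'(\mu)<\lambda<1$, fix $z\in(1,2)$ with $z\lambda<1$, and let $\kappa:=(1-z\lambda)/2$. Choose $g>0$ with
\[
zc^2g\le\kappa\qquad\text{and}\qquad5cg\le\tfrac14\epsilon\ln z.
\]
Choose $\xi\in(0,1)$ small, $r$ large and then $d_0$ large, so that
\[
c(\pi+\rho+\xi)\le\lambda\qquad\text{and}\qquad z(\rho+\xi)\le\kappa g.
\]
Finally, choose $\epsilon_0$ with $\xi^{-5\epsilon_0}\le z^{1/2}$, and let $A:=\ln(ec)+1+1/\epsilon$.

Let $w_v:=\rho+\xi$ if $v$ has no child, let $w_v:=\pi+\rho+\xi$ if $v$ is a non-root with one child, and let $w_v:=1$ otherwise. Define
\[
W_1(F):=p^{e(F)}z^m\prod_{v\in V(F)}w_v\qquad\text{and}\qquad W_2(F):=p^{e(F)}(ec)^{-m}.
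\]
The trees $T_v$ are independent, so if $Q$ is the number of failed requirements, then $\EE\xi^Q\le\prod_vw_v$. By the claim and Markov's inequality,
\begin{equation}\label{e:witness}
\PP(F\text{ is a witness})\le z^{-m/2}W_1(F)+e^{-(1+1/\epsilon)m}W_2(F).
\end{equation}

Consider the sum of $W_1$ over all trees with a given root, where for the moment the root is weighted like a non-root. This sum is at most $g$ by induction on the height. Indeed, $j$ children can be chosen in at most $d^j/j!$ ways, and
\[
z\Big(\rho+\xi+(\pi+\rho+\xi)cg+\sum_{j\ge2}\frac{(cg)^j}{j!}\Big)\le\kappa g+z\lambda g+zc^2g^2\le g.
\]
With the root weighted correctly, the sum is at most $z(\rho+\xi+e^{cg}-1)\le5cg\le1$. The same induction shows that the sum of $W_2$ over trees with a given root is at most $1/c\le1$.

Summing \eqref{e:witness}, we find that \eqref{e:A} has probability at most $n(z^{-s/2}+e^{-s})$. Likewise, \eqref{e:B} has probability at most
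\[
z^{-\epsilon\ell/2}(1+5cg)^\ell+e^{-(1+\epsilon)\ell}2^\ell\le z^{-\epsilon\ell/4}+e^{-\epsilon\ell}.\qedhere
\]
\end{proof}

\begin{proposition}\label{p:local}
Let $c>c_k$ and $\epsilon>0$. There exist $\delta,\gamma,M,d_0>0$ such that the following holds. Let $s\ge2$, let $G$ be a $d$-regular $(\delta,Ms)$-expander with $d\ge d_0$, and let $Y\subseteq V(G)$ with $|Y|\le s$. Let $Y'$ contain each vertex of $Y$ independently with probability $\beta(c)$. Then $H$ and $Y'$ can be coupled so that, with probability at least $1-4e^{-\gamma|Y|}-2ne^{-\gamma s}$, each of $Y\cap\cK_s(H)$ and $Y\cap\cK(H)$ differs from $Y'$ in at most $\epsilon|Y|$ vertices.
\end{proposition}
\begin{proof}
Take $r$ large, and apply Lemma~\ref{l:late} with $\epsilon/3$ in place of $\epsilon$. It remains to compare $Y\cap S_r$ with $Y'$. Apply Lemma~\ref{l:explore} to the edgeless forest on $Y$, with parameters $\epsilon/3$ and $A=1$. A clean vertex $y$ lies in $S_r$ exactly when the root of $T_y$ has at least $k$ children which are $(r-1)$-alive. These events are independent, and for large $r$ and $d$ their probability is within $\epsilon/6$ of $\beta(c)$. Couple each of them optimally with the event $y\in Y'$. By a Chernoff bound, there are more than $\epsilon|Y|/3$ disagreements with probability at most $e^{-\gamma|Y|}$, for a suitable $\gamma>0$.
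\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:criterion}]
Apply Proposition~\ref{p:local} with $\epsilon/3$ in place of $\epsilon$, assuming as we may that $\gamma\le1$, and with $s=\lceil2\gamma^{-1}\ln n\rceil$. Let $Y$ be a uniformly random set of $\lfloor\ln n\rfloor$ vertices, independent of $H$. Then \whp\ the proportion of $Y$ lying in $\cK(H)$ is within $2\epsilon/3$ of $\beta(c)$. By Chebyshev's inequality, \whp\ it is also within $\epsilon/3$ of $|\cK(H)|/n$.
\end{proof}

The same proof applies to $\cK_s(H)$ for any larger $s$ for which $G$ is a $(\delta,Ms)$-expander.

\section{A giant $k$-connected subgraph}\label{s:product}
Let $G$ be as in Theorem~\ref{th:product}, so that $n\le C^d$. By Theorem~\ref{th:iso}, for all fixed $\delta$ and $a$, the graph $G$ is a $(\delta,d^a)$-expander once $d$ is large. So Theorem~\ref{th:criterion} gives the order of the core, and it remains to find the $k$-connected subgraph.

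Fix $c_1\in(c_k,c)$, and let $\beta_1:=\beta(c_1)$ and $p_1:=c_1/d$. Write $G_p=G_{p_1}\cup G_{p_2}$, where the two graphs are independent and $p_2\ge(c-c_1)/d$. Let
\[
s:=d^{j+20}\qquad\text{and}\qquad K:=\cK_s(G_{p_1}),
\]
where $j\ge2$ is a constant chosen in the next lemma. The constants in Proposition~\ref{p:local} do not depend on $s$. Call a vertex of $G$ \emph{rich} if at least $\beta_1d/2$ of its $G$-neighbours lie in $K$, and \emph{poor} otherwise. Distances are measured in $G$, and a ball of radius $i$ has at most $d^{i+1}$ vertices.

\begin{lemma}\label{l:poor}
For a suitable constant $j$, \whp\ no ball of radius $j$ contains $j$ poor vertices.
\end{lemma}
\begin{proof}
Two vertices have at most $C$ common neighbours. So the union $Y$ of the neighbourhoods of $j$ given vertices has size at least $jd-Cj^2$. If all $j$ vertices are poor, then $|Y\cap K|\le0.6\beta_1|Y|$. By Proposition~\ref{p:local} with $\epsilon=\beta_1/10$ and a Chernoff bound, this has probability $O(e^{-\gamma_1jd})$, where $\gamma_1>0$ does not depend on $j$. There are at most $C^dd^{j(j+1)}$ choices for the vertices, so it suffices to take $j>2\ln C/\gamma_1$.
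\end{proof}

\begin{lemma}\label{l:routes}
\textbf{Whp}, any two rich vertices $x,y\in K$ at distance at most five are joined by a walk of length at most nine in $G[K]$.
\end{lemma}
\begin{proof}
Fix $x,y$ and a shortest path $x=z_0,\dots,z_l=y$, where $l\le5$. A \emph{move} is a pair $\sigma=(i,u)$, where $i$ is a coordinate which is constant along this path and $u$ is a neighbour of $x_i$ in $G^{(i)}$. Write $w^\sigma$ for the vertex obtained from $w$ by changing its $i$th coordinate to $u$. Let $b:=\lfloor\beta_1d/(5C)\rfloor$. If $x$ and $y$ are rich, then there are sets $\Sigma,\Sigma'$ of $b$ moves each, using $2b$ distinct coordinates, such that $x^\sigma,y^{\sigma'}\in K$ for all $\sigma\in\Sigma$ and $\sigma'\in\Sigma'$.

For any fixed $\Sigma,\Sigma'$ using $2b$ distinct coordinates, the $b^2$ paths $z_0^{\sigma\sigma'},\dots,z_l^{\sigma\sigma'}$ are disjoint. Apply Proposition~\ref{p:local} to their union, with $\epsilon=\beta_1^6/24$. With probability $1-e^{-\Omega(d^2)}$, at least $\beta_1^6b^2/2$ of the paths lie in $Y'$, and $Y'$ differs from $Y\cap K$ in at most $\beta_1^6b^2/4$ vertices. Then one of the paths lies in $K$. There are at most $nd^64^d$ choices of $x,y,\Sigma,\Sigma'$, so \whp\ this holds for all of them. The required walk is $x,x^\sigma,z_0^{\sigma\sigma'},\dots,z_l^{\sigma\sigma'},y^{\sigma'},y$.
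\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:product}(b)]
Expose $G_{p_1}$. We may assume that $|K|\ge(\beta_1-o(1))n$ and that the conclusions of Lemmas~\ref{l:poor} and~\ref{l:routes} hold. We show that \whp\ $G_p[K]$ is $k$-connected. Since $\beta$ is continuous, letting $c_1\uparrow c$ then proves the theorem.

Consider a partition $K=X\cup Z\cup X'$ with $|Z|<k$ and $1\le m:=|X|\le|X'|$, such that $G_{p_1}$ has no edge between $X$ and $X'$. As $K$ is $s$-robust, every component of $G_{p_1}[K\setminus Z]$ has more than $s$ vertices. Thus $m>s$, and for each $m$ there are at most
\begin{equation}\label{e:count}
n^{k+m/s}=\exp\big(O(m/d^{j+19})\big)
\end{equation}
such partitions.

Each vertex of $X$ lies in a connected $j$-subset of $X$, which contains a rich vertex by Lemma~\ref{l:poor}. So $X$ has at least $m/d^{j+1}$ rich vertices, and so does $X'$. By the same lemma, every vertex of $G$ has a rich neighbour, and every rich vertex has a rich neighbour in $K$. Hence there is a map $\psi$ from $V(G)$ to the rich vertices of $K$ which fixes those vertices and moves every vertex by distance at most two. By Theorem~\ref{th:iso},
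\[
|\partial(\psi^{-1}(X))|\ge\frac{m}{C^2d^{j+1}}.
\]
For each edge $vw$ in this boundary, Lemma~\ref{l:routes} gives a walk in $G[K]$ between $\psi(v)$ and $\psi(w)$ which stays within distance $11$ of $v$. Exactly one end of this walk is in $X$, so it contains a vertex of $Z$ or an edge between $X$ and $X'$. Each such vertex or edge arises from at most $d^{13}$ boundary edges. Since $m>s$, it follows that $G$ has at least $m/d^{j+15}$ edges between $X$ and $X'$.

None of these edges lies in $G_{p_2}$ with probability at most $\exp(-(c-c_1)m/d^{j+16})$. By \eqref{e:count} and a union bound, the probability that $G_p[K]$ has a separating set of size less than $k$ is at most $n\exp(-\Omega(d^4))=o(1)$.
\end{proof}

\section{Host graphs without expansion}\label{s:general}
\subsection{Proof of Theorem~\ref{th:torus}}
By monotonicity we may assume that $1<c<c_k^*$. Fix $\eta>0$ such that
\[
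cf(x)<x\ \text{ for }0<x\le\eta,\qquad\text{and}\qquad ec(7c\eta)^{1/5}\le1/2.
\]
We first work in $\mathbb Z^2$, with the same adjacency rule as in $T_{N,R}$. Let $N(y)$ denote the neighbourhood of $y$, and let $B(a)$ be the set of lattice points within distance $aR$ of the origin. The first lemma says that the mean-field equation has no standing front.

\begin{lemma}\label{l:front}
For every $A_0>0$ there exists $L$ such that the following holds for all $R\ge L$ and $a>0$. Suppose that $h\colon\mathbb Z^2\to[0,c]$ is $(A_0/R)$-Lipschitz, vanishes on $B(L-1)$, and satisfies
\[
h(y)\le p\sum_{x\in N(y)}f(h(x))+\frac1L\qquad\text{for all }y\in B(a+L).
\]
Then $h<\eta$ on $B(a)$.
\end{lemma}
\begin{proof}
Suppose that there are counterexamples with $L\to\infty$. In each, take a point closest to the origin at which $h\ge\eta$. Recentre at this point, rescale by $R$, and rotate so that the old origin lies on the negative first axis. By the Arzel\`a--Ascoli theorem, a subsequence converges to a Lipschitz function $h_\infty\colon\mathbb R^2\to[0,c]$ such that
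\[
h_\infty(0)\ge\eta,\qquad h_\infty\le\eta\ \text{ on }\{x_1<0\},\qquad h_\infty\le c\,\chi*f(h_\infty),
\]
where $\chi$ is the uniform density on the unit disc.

Let $\chi_1$ be the first marginal of $\chi$, and let $\bar h(\tau):=\sup\{h_\infty(x):x_1\le\tau\}$. This function is nondecreasing and Lipschitz, and $\bar h\le c\,\chi_1*f(\bar h)$. Its limit at $-\infty$ is a number $x\le\eta$ with $x\le cf(x)$, and so is $0$.

Put $u:=f(\bar h)$ and $w:=c\,\chi_1*u\ge\bar h$. Both are nondecreasing, are Lipschitz, and vanish at $-\infty$. Moreover $u\le f(w)$, and $b:=w(\infty)=cu(\infty)>0$. As $\chi_1$ is symmetric, $\int uw'=\int wu'$, and these two integrals sum to $u(\infty)w(\infty)=b^2/c$. Hence
\[
\frac{b^2}{2c}=\int uw'\le\int f(w)w'=I(b).
\]
This contradicts $c<c_k^*$.
\end{proof}

For any set $A\subseteq\mathbb Z^2$, the function $y\mapsto p|N(y)\cap A|$ is $(A_0/R)$-Lipschitz, where $A_0$ depends only on $c$. Fix the corresponding $L$, and let
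\[
J:=\lceil\ln^2R\rceil,\qquad O:=B(L),\qquad\Lambda:=B(5J).
\]
Note that $|\Lambda|=O(J^2d)$. For $\sigma\colon\mathbb Z^2\to\{0,1,2,\dots\}$, let $K(\sigma)$ be the largest subset of $\mathbb Z^2\setminus O$ in which every vertex $v$ belonging to $\Lambda$ has at least $k-\sigma(v)$ $H$-neighbours. This set is increasing in $\sigma$, and it depends only on the edges meeting $\Lambda$.

\begin{lemma}\label{l:block}
With probability tending to one as $R\to\infty$, we have $K(0)\cap B(2J)=\varnothing$.
\end{lemma}
\begin{proof}
Let $\theta$ be uniform on $[0,d^{-1/2}]$. Given $\theta$, let the values $\sigma(v)$ be independent $\Po(\theta)$ variables, independent of $H$. Define
\[
A(\sigma):=\{v:v\in K(\sigma+\one_v)\}\supseteq K(0),\qquad h(y):=p|N(y)\cap A(\sigma)|.
\]
We show that $h$ satisfies the hypotheses of Lemma~\ref{l:front}. Write $\Delta:=J^2d^{-1/2}$.

\emph{One vertex has little influence.} Fix $x\in\Lambda\setminus O$, and let $K^x$, $A^x$ and $h^x$ be the same objects defined with $O\cup\{x\}$ in place of $O$. Let $\sigma':=\sigma+\one_{N_H(x)}$. Since $\sigma'$ compensates for the loss of the edges at $x$,
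\[
A^x(\sigma)\subseteq A(\sigma)\subseteq A^x(\sigma')\cup\{x\}.
\]
The set $N_H(x)$ is independent of $H-x$ and $\sigma$. So, given $\theta$, the field $\sigma'$ is dominated by independent $\Po(\theta+p')$ variables, where $1-e^{-p'}=p$. The expectation of $|A^x\cap\Lambda|$ is an increasing function of the Poisson parameter, with values in $[0,|\Lambda|]$. Averaging its increments over $\theta$ gives
\begin{equation}\label{e:pin}
\EE|A^x(\sigma')\setminus A^x(\sigma)|\le d^{1/2}p'|\Lambda|=O(\Delta d).
\end{equation}

Let $\mathcal E_x$ be the event that $x$ has at least $k-1$ $H$-neighbours in $A^x(\sigma)$. Suppose that $x\in A(\sigma)$ and $\sigma(x)=0$. Then $x$ has $k-1$ $H$-neighbours $u$ in $K(\sigma+\one_x)$. Each of them lies in $K^x(\sigma')$, and hence in $A^x(\sigma+\one_{N_H(x)\setminus\{u\}})$. This last set is independent of the edge $xu$ and is contained in $A^x(\sigma')$. So by \eqref{e:pin}, the expected number of such $u$ outside $A^x(\sigma)$ is $O(p\Delta d)=O(\Delta)$. Therefore
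\begin{equation}\label{e:cavity}
\PP\big(x\in A(\sigma)\text{ and }\mathcal E_x\text{ fails}\big)=O(\Delta),\qquad\PP(\mathcal E_x\mid H-x,\sigma)=f(h^x(x))+O(1/d),
\end{equation}
where the second estimate is Poisson approximation.

\emph{The mean-field inequality.} For $y\in B(5J-1)$, let
\[
D_y:=\frac1d\sum_{x\in N(y)}\big(\one_{x\in A(\sigma)}-f(h(x))\big),
\]
and let $D_y^x$ be the same quantity with $A^x$ and $h^x$ in place of $A$ and $h$. We have $|D_y|\le1$, and by \eqref{e:pin} both $|D_y-D^x_y|$ and $|h(x)-h^x(x)|$ have expectation $O(\Delta)$. Write $(D_y)_+^2=D_y\cdot(D_y)_+$ and expand the first factor. The terms with $x\in O$ are nonpositive, so
\[
\EE(D_y)_+^2\le\frac1d\sum_{x\in N(y)\setminus O}\EE\Big[\big(\one_{\mathcal E_x}-f(h^x(x))\big)(D^x_y)_+\Big]+O(\Delta)=O(\Delta).
\]
Here we used both parts of \eqref{e:cavity}, and that $D_y^x$ is determined by $H-x$ and $\sigma$.

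Take a grid of $O(J^4)$ points in $B(5J-1)$ with spacing $\lfloor R/J\rfloor$. By Markov's inequality, $D_y\le1/J$ at all of them with probability $1-O(J^6\Delta)=1-o(1)$. Since $D_y$ is $O(1/R)$-Lipschitz in $y$, we then have $D_y\le O(1/J)$ throughout $B(5J-2)$. Now $h(y)=cD_y+p\sum_{x\in N(y)}f(h(x))$, and $h$ vanishes on $B(L-1)$. By Lemma~\ref{l:front}, with probability $1-o(1)$,
\begin{equation}\label{e:thin}
|N(y)\cap K(0)|\le\eta d\qquad\text{for all }y\in B(4J).
\end{equation}

\emph{Thin sets collapse.} Call $S\subseteq\Lambda$ \emph{thin} if $|N(y)\cap S|\le\eta d$ for every $y\in S$. We claim that, with probability $1-o(1)$, every thin set satisfies $e_H(S)\le1.2|S|$. It suffices to consider sets which are connected in $H$. A violating set of size $m$ contains a spanning tree and $m':=\lceil m/5\rceil+1$ further edges, chosen among at most $m\min\{m,\eta d\}/2$ edges of $G$. So the probability of a violation is at most
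\[
\sum_{m\ge1}|\Lambda|(ec)^m\big(7c\min\{m/d,\eta\}\big)^{m'}\le|\Lambda|\sum_{m\ge1}(ec)^m\Big(\frac{7cm}{d}\Big)^2(7c\eta)^{m/5-1}=O\Big(\frac{|\Lambda|}{d^2}\Big)=o(1).
\]

Let $a_i:=|K(0)\cap B(i)|$. For $i<4J$, the set $K(0)\cap B(i+1)$ is thin by \eqref{e:thin}, and each vertex of $K(0)\cap B(i)$ has at least three $H$-neighbours in it. Thus $1.5a_i\le1.2a_{i+1}$. It follows that $a_{2J}\le0.8^{2J}|\Lambda|<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:torus}]
In the torus, take a square grid of $\lfloor N/(JR)\rfloor^2$ \emph{sites} with spacing $JR$. The balls $z+B(2J)$ around the sites cover the torus. Call a site $z$ \emph{good} if the translate to $z$ of the event in Lemma~\ref{l:block} holds. Let $H'\subseteq H$ have minimum degree at least $k$. If $z$ is good and $H'$ avoids $z+O$, then $H'$ avoids $z+B(2J)$, and hence avoids $z'+O$ for each site $z'$ next to $z$. So $H'$ avoids $z'+B(2J)$ for every $z'$ joined to $z$ by a path of good sites.

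Goodness has a bounded range of dependence on the grid, and probability $1-o(1)$. By the theorem of Liggett, Schonmann and Stacey \cite{LSS}, the good sites dominate independent site percolation of density $1-o(1)$. By the standard Peierls argument, any two given sites are therefore joined by a path of good sites with probability $1-o(1)$, uniformly over the pair.

Let $z$ be a uniformly random site, and let $H^z$ be obtained from $H$ by deleting all edges meeting $z+O$. The $k$-core of $H^z$ avoids $z+O$, so by the above its expected order is $o(n)$.

It remains to compare $H^z$ with $H$. Let $X$ be the number of sites $z'$ such that no edge of $H$ meets $z'+O$. This is a binomial variable with success probability at least $(1-p)^{d|O|}\ge e^{-C_1d}$, where $C_1$ depends only on $c$ and $k$. If $C_0=2C_1$, then $\EE X\to\infty$. The law of $H^z$ has density $X/\EE X$ with respect to the law of $H$. So the total variation distance between the two laws is at most $(\EE X)^{-1/2}=o(1)$.
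\end{proof}

\subsection{Proof of Theorem~\ref{th:all}(b)}
For a graph $H$, let
\[
\Phi(H):=\max_{S\subseteq V(H)}\big(e_H(S)-(k-1)|S|\big).
\]
An inclusion-minimal maximiser is empty or has minimum degree at least $k$, so it lies in $\cK(H)$.

\begin{lemma}\label{l:excess}
For every $c>0$, the limit $\phi(c):=\lim\EE\Phi(G_{c/d})/n$ exists and is the same for all sequences of $d$-regular graphs with $d\to\infty$. Moreover, $\phi(c)=0$ for $c<c_k^*$.
\end{lemma}
\begin{proof}
Form a bipartite graph $\Gamma(H)$ with $E(H)$ on one side and $k-1$ copies of each vertex of $H$ on the other, joining each edge to the copies of its ends. By the deficiency form of Hall's theorem, its matching number is $e(H)-\Phi(H)$. The degrees of $H$ have bounded second moment. So by Corollary~\ref{c:local}, $e(H)/n\to c/2$, and $\Gamma(H)$ converges locally in probability to a limit depending only on $k$ and $c$. Applying Theorem~\ref{th:matching} along almost surely convergent subsequences gives the first claim.

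For the second claim, compute the limit on the tori of Theorem~\ref{th:torus}. There \whp\ $|\cK(H)|=o(n)$. By the bound on the second moment of the degrees, $\EE\Phi(H)\le\EE e_H(\cK(H))=o(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all}(b)]
Let $E(c):=\EE e_H(\cK(H))/n$, which is increasing in $c$ and at most $c/2$. Deleting an edge lowers $\Phi$ by at most one, and does not lower it at all unless the edge lies in the core. So Russo's formula gives
\begin{equation}\label{e:russo}
c\,\frac{\mathrm d}{\mathrm dc}\frac{\EE\Phi(G_{c/d})}{n}=\frac1n\,\EE\sum_{e\in E(H)}\big(\Phi(H)-\Phi(H-e)\big)\le E(c).
\end{equation}
For $c>c_k$, Corollary~\ref{c:local} and Lemma~\ref{l:fixed} give $\limsup E(c)\le\mu^2/(2c)=c\varphi'(c)$. Integrate \eqref{e:russo} from just below $c_k^*$, using Lemma~\ref{l:excess} and $\varphi(c_k^*)=0$. This yields $\phi(c)\le\varphi(c)$ for $c>c_k^*$. On the other hand, taking $S=S_r$ in the definition of $\Phi$ and letting $r\to\infty$ gives
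\[
\phi(c)\ge\frac{\mu^2}{2c}-(k-1)\beta(c)=\varphi(c).
\]
Thus $\phi=\varphi$ on $(c_k^*,\infty)$.

Now let $c_k^*<c_1<c$. Integrating \eqref{e:russo} from $c_1$ to $c$, and using that $E$ is increasing, we obtain
\[
\varphi(c)-\varphi(c_1)\le\ln(c/c_1)\cdot\liminf E(c).
\]
Letting $c_1\uparrow c$ gives $\liminf E(c)\ge c\varphi'(c)=\mu^2/(2c)$.

Every vertex of $S_{r+1}\setminus\cK(H)$ meets at least two edges of $H[S_r]$ which are not in the core. Therefore
\[
\limsup\frac{\EE|S_{r+1}\setminus\cK(H)|}{n}\le\frac{cq_r^2}{2}-\frac{\mu^2}{2c},
\]
and the right-hand side tends to $0$ as $r\to\infty$. The theorem follows from Markov's inequality and Corollary~\ref{c:local}.
\end{proof}

\section{Discussion and open questions}\label{s:discussion}
On regular graphs of large degree, the $k$-core has a universal density outside the interval $[c_k,c_k^*]$. Inside the interval, expansion at scale $\ln n$ forces the behaviour of $G(n,p)$, and expansion at smaller scales does not. We make no claim about the two endpoints.

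\subsection{Products of large graphs}
Theorem~\ref{th:product} covers the $t$-fold product of a cycle of fixed length. For very long cycles, holes of every bounded size occur. However, a hole with flat sides exposes each outside vertex in only one direction, so the proof of Theorem~\ref{th:torus} does not apply.

\begin{question}
Let $c_k<c<c_k^*$. In nearest-neighbour percolation on $\mathbb Z^t$ with $p=c/(2t)$, does the probability that the origin lies in the $k$-core tend to $0$ as $t\to\infty$?
\end{question}

\subsection{The critical window in the hypercube}
If the edges of $Q^d$ are added one at a time in random order, then Theorem~\ref{th:product} shows that the $k$-core grows from sublinear to linear order within $o(2^d)$ steps. In the classical random graph process, the first nonempty $k$-core already has linear order \cite{L}.

\begin{question}
In the random process on $Q^d$, is there \whp\ a single edge whose addition increases the order of the $k$-core by $\Omega(2^d)$?
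\end{question}

\begin{thebibliography}{99}\footnotesize
\bibitem{AL} M.~Aizenman and J.~L. Lebowitz. Metastability effects in bootstrap percolation. \emph{J. Phys. A}, 21:3801--3813, 1988.
\bibitem{AKS} M.~Ajtai, J.~Koml\'os, and E.~Szemer\'edi. Largest random component of a $k$-cube. \emph{Combinatorica}, 2:1--7, 1982.
\bibitem{A} M.~Anastos. Linear-length cycles in the supercritical percolated hypercube. arXiv:2611.05634, 2026.
\bibitem{ADEKKL} M.~Anastos, S.~Diskin, J.~Erde, M.~Kang, M.~Krivelevich, and L.~Lichev. Nearly spanning cycle in the percolated hypercube. arXiv:2505.04436, 2025.
\bibitem{ADLZ} M.~Anastos, S.~Diskin, L.~Lichev, and M.~Zhukovskii. Diameter and mixing time of the giant component in the percolated hypercube. arXiv:2510.13348, 2025.
\bibitem{BCZ} E.~Bayraktar, S.~Chakraborty, and X.~Zhang. $k$-core in percolated dense graph sequences. Preprint, 2020.
\bibitem{BFM} A.~Beveridge, A.~Frieze, and C.~McDiarmid. Random minimum length spanning trees in regular graphs. \emph{Combinatorica}, 18:311--333, 1998.
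\bibitem{BKL} B.~Bollob\'as, Y.~Kohayakawa, and T.~\L uczak. The evolution of random subgraphs of the cube. \emph{Random Structures Algorithms}, 3:55--90, 1992.
\bibitem{BLS} C.~Bordenave, M.~Lelarge, and J.~Salez. Matchings on infinite graphs. \emph{Probab. Theory Related Fields}, 157:183--208, 2013.
\bibitem{BKN} B.~Bukh, M.~Krivelevich, and B.~Narayanan. Colouring random subgraphs. Preprint, 2023.
\bibitem{CSW} J.~A. Cain, P.~Sanders, and N.~Wormald. The random graph threshold for $k$-orientability and a fast algorithm for optimal multiple-choice allocation. In \emph{Proc. SODA}, 2007.
\bibitem{CCKS} A.~Coja-Oghlan, O.~Cooley, M.~Kang, and K.~Skubch. How does the core sit inside the mantle? \emph{Random Structures Algorithms}, 51:459--482, 2017.
\bibitem{DEKK22} S.~Diskin, J.~Erde, M.~Kang, and M.~Krivelevich. Percolation on high-dimensional product graphs. arXiv:2209.03722, 2022.
\bibitem{DEKK24} S.~Diskin, J.~Erde, M.~Kang, and M.~Krivelevich. Isoperimetric inequalities and supercritical percolation on high-dimensional graphs. \emph{Combinatorica}, 44:741--784, 2024.
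\bibitem{DK} S.~Diskin and M.~Krivelevich. Components, large and small, are as they should be I: supercritical percolation on regular graphs of growing degree. arXiv:2408.04597, 2024.
\bibitem{FR} D.~Fernholz and V.~Ramachandran. The $k$-orientability thresholds for $G_{n,p}$. In \emph{Proc. SODA}, 2007.
\bibitem{JL} S.~Janson and M.~J. Luczak. A simple solution to the $k$-core problem. \emph{Random Structures Algorithms}, 30:50--62, 2007.
\bibitem{KRU} S.~Kudekar, T.~Richardson, and R.~Urbanke. Threshold saturation via spatial coupling: why convolutional LDPC ensembles perform so well over the BEC. \emph{IEEE Trans. Inform. Theory}, 57:803--834, 2011.
\bibitem{LSS} T.~M. Liggett, R.~H. Schonmann, and A.~M. Stacey. Domination by product measures. \emph{Ann. Probab.}, 25:71--95, 1997.
\bibitem{L} T.~\L uczak. Size and connectivity of the $k$-core of a random graph. \emph{Discrete Math.}, 91:61--68, 1991.
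\bibitem{MMU} C.~M\'easson, A.~Montanari, and R.~Urbanke. Maxwell construction: the hidden bridge between iterative and maximum a posteriori decoding. \emph{IEEE Trans. Inform. Theory}, 54:5277--5307, 2008.
\bibitem{M} A.~Montanari. Estimating random variables from random sparse observations. \emph{European Trans. Telecommunications}, 19:385--403, 2008.
\bibitem{P} M.~D. Penrose. On the spread-out limit for bond and continuum percolation. \emph{Ann. Appl. Probab.}, 3:253--276, 1993.
\bibitem{PSW} B.~Pittel, J.~Spencer, and N.~Wormald. Sudden emergence of a giant $k$-core in a random graph. \emph{J. Combin. Theory Ser. B}, 67:111--151, 1996.
\bibitem{R} O.~Riordan. The $k$-core and branching processes. \emph{Combin. Probab. Comput.}, 17:111--136, 2008.
\bibitem{W} S.~Walzer. Peeling close to the orientability threshold: spatial coupling in hashing-based data structures. In \emph{Proc. SODA}, 2021.
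\bibitem{YJNP} A.~Yedla, Y.-Y. Jian, P.~S. Nguyen, and H.~D. Pfister. A simple proof of Maxwell saturation for coupled scalar recursions. \emph{IEEE Trans. Inform. Theory}, 60:6943--6965, 2014.
\end{thebibliography}
\end{document}
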